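\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\bn}{\bar n}
\newcommand{\bc}{\bar c}

\begin{document}
\title[A sharp criterion for blow-up suppression]{A sharp criterion for blow-up suppression by Couette flow in a quasilinear chemotaxis--fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Patlak--Keller--Segel--Navier--Stokes system on $\T\times\R$ near the Couette flow $(Ay,0)$, with smooth diffusion $\phi(n)>0$ and sensitivity $\psi(n)$ of arbitrary growth. We prove that the density is bounded uniformly in time and in large $A$ if and only if the one-dimensional problem issued from its initial horizontal average has a global solution. When $\psi$ is nondecreasing, strong Couette flow suppresses blow-up for all data if and only if
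\[
\int_1^\infty\frac{s\phi(s)+s^{-1}}{\psi(s)}\,ds=\infty.
\]
Otherwise finite-time blow-up occurs at every mass and every amplitude. We also classify all parabolic Painter--Hillen laws. In particular, the sensitivity $n^2+n$, previously treated for masses below $2\pi/\sqrt3$, has no mass threshold. The proof combines a two-point maximum principle, a regularized free energy which excludes infinite-time aggregation, and a De Giorgi iteration that is uniform in $A$.
\end{abstract}
\maketitle

\section{Introduction}

Cells that follow a chemical signal of their own making can aggregate faster than they diffuse. In the Patlak--Keller--Segel model this appears as blow-up of the density. Painter and Hillen \cite{PH} let the diffusion and the sensitivity depend on the density, and the balance between the two then governs blow-up; see \cite{WD}. In a liquid the cells are also carried by the flow, and one may ask when this transport restores global solvability.

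Without fluid, the one-dimensional problem is exceptional. For linear sensitivity on an interval, Cie\'slak and Lauren\c cot \cite{CL} showed that blow-up in the Smoluchowski--Poisson system is decided by the integrability of the diffusion at infinity. Cao and Fuest \cite{CF} recently treated the parabolic--elliptic problem on an interval with the critical pair $\phi=(1+n)^{q-1}$, $\psi=n(1+n)^q$. They proved boundedness for every mass when $q>0$ or $q\le-1$.

In two dimensions, suppression of blow-up was proved by Kiselev and Xu \cite{KX} for prescribed mixing flows and by Bedrossian and He \cite{BH} for prescribed shear flows. For the system coupled to the Navier--Stokes equations near Couette flow on $\T\times\R$, Zeng, Zhang and Zi \cite{ZZZ} treated $\phi=1$, $\psi=n$ with any mass. Wang, Wang and Zhang \cite{WWZ} treated $\phi=1$, $\psi=n^2+n$ with mass $M<2\pi/\sqrt3$. They asked whether this bound is sharp, and whether superquadratic sensitivities can be controlled. Chen, Wang, Yang and Zhang \cite{CWYZ} removed the mass condition on $\R^2$, where no separate analysis of the horizontal average is needed. The work closest to ours is that of L.~Wang \cite{W}, who allows every mass on $\T\times\R$ for the Painter--Hillen coefficients
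\begin{equation}\label{PH}
\phi(n)=Q(n)-nQ'(n),\qquad \psi(n)=nQ(n)
\end{equation}
with $Q(n)=(1+n)^\alpha$ and $0<\alpha<1$. In three dimensions the average along the shear solves a two-dimensional problem, and mass conditions are needed \cite{BH}.

This leads to the question studied here: {\bf for exactly which coefficients, and which initial data, does strong Couette flow keep the density bounded on $\T\times\R$?}

Let $\Omega=\T\times\R$ with $\T=\R/2\pi\mathbb Z$. We write the velocity as $u=(Ay,0)+v$, where $A\ge1$. The cell density $n$, the signal $c$, the perturbation $v$ and the pressure $p$ solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+Ay\partial_xn+v\cdot\nabla n=\nabla\cdot\bigl(\phi(n)\nabla n-\psi(n)\nabla c\bigr),\qquad c=(1-\Delta)^{-1}n,\\
&\partial_tv+Ay\partial_xv+Av_2e_1+v\cdot\nabla v+\nabla p=\Delta v+ne_2,\qquad\nabla\cdot v=0,\\
&(n,v)|_{t=0}=(\nin,\vin).
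\end{aligned}\right.
\end{equation}
Time is not rescaled. The vorticity $\omega=\partial_yv_1-\partial_xv_2$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+Ay\partial_x\omega+v\cdot\nabla\omega=\Delta\omega-\partial_xn.
\end{equation}
Throughout the paper we assume
\begin{gather}
\phi,\psi\in C^\infty([0,\infty)),\quad \phi>0\text{ on }[0,\infty),\quad\psi(0)=0,\quad\psi>0\text{ on }(0,\infty),\label{H}\\
0\le\nin\in L^1\cap H^3(\Omega),\quad M:=\|\nin\|_{L^1}>0,\quad\vin\in H^3(\Omega),\quad\nabla\cdot\vin=0.\label{D}
\end{gather}
The zero and non-zero modes of a function are $f_0=P_0f=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=P_{\neq}f=f-f_0$. The following local result is proved in Appendix \ref{app}.

\begin{proposition}[Local existence and continuation]\label{local}
System \eqref{sys} has a unique maximal solution such that $n\ge0$ and $n,v\in C([0,T];H^3)\cap L^2(0,T;H^4)$ for all $T<T_{\max}$. It is smooth for $t>0$ and conserves the mass. If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\|n(t)\|_{L^\infty}=\infty$.
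\end{proposition}

For every $A$, the solution with data $(P_0\nin,0)$ is independent of $x$ and has $v=0$, because the pressure balances the buoyancy. Its density $\bn$ solves
\begin{equation}\label{1d}
\partial_t\bn=\partial_y\bigl(\phi(\bn)\bn_y-\psi(\bn)\bc_y\bigr),\qquad -\bc_{yy}+\bc=\bn,\qquad\bn|_{t=0}=P_0\nin
\end{equation}
on $\R$. Let $\bar T$ be its maximal existence time, and set
\[
N_0=\|P_0\nin\|_{L^\infty},\qquad \bar N=\sup_{0\le t<\bar T}\|\bn(t)\|_{L^\infty}.
\]
Our first theorem reduces the question to \eqref{1d}, with no further assumption on the coefficients or the data.

\begin{theorem}\label{main}
Assume \eqref{H} and \eqref{D}.
\begin{enumerate}
\item[(i)] $\bar T=\infty$ if and only if $\bar N<\infty$.
\item[(ii)] Suppose that $\bar T=\infty$, and let $\max\{\|\nin\|_{L^\infty},\bar N\}\le N<K$. There are $A_0$ and $C$, depending only on $\phi,\psi,M,N,K$ and $\|\vin\|_{H^1}$, such that for $A\ge A_0$ the solution of \eqref{sys} is global and satisfies, for all $t\ge0$,
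\begin{gather*}
\|n(t)\|_{L^\infty}\le K,\qquad\|n(t)\|_{L^2}\le C(1+t)^{-1/4},\qquad\|\omega(t)\|_{L^2}\le C,\\
\|\omega_0(t)\|_{L^\infty}\le\|\omega_0(0)\|_{L^\infty}+C,\qquad
\int_0^\infty\bigl(\|n_{\neq}\|_{L^2}^2+\|\omega_{\neq}\|_{L^2}^2\bigr)ds\le CA^{-2/3}.
\end{gather*}
\item[(iii)] Whether or not $\bar T$ is finite,
\[
\lim_{A\to\infty}\ \sup_{0\le t<T_{\max}}\|n(t)\|_{L^\infty}=\max\{\|\nin\|_{L^\infty},\bar N\}\in(0,\infty].
\]
\end{enumerate}
\end{theorem}

The second theorem gives criteria for \eqref{1d}. For $s\ge1$ put $\ell(s)=\max_{1\le r\le s}r/\psi(r)$.

\begin{theorem}\label{crit}
Assume \eqref{H} and \eqref{D}.
\begin{enumerate}
\item[(i)] If $N>N_0$ satisfies
\begin{equation}\label{BN}
\int_{N_0}^N\frac{s\phi(s)}{\psi(s)}\,ds\ge\frac{M^2}{32\pi^2},
\end{equation}
then $\bar T=\infty$ and $\bar N\le N$.
\item[(ii)] If $\int_1^\infty\frac{ds}{s\psi(s)}=\infty$, then $\bar T=\infty$, and $\bar N$ is bounded in terms of $\phi,\psi,M$ and $\|\nin\|_{L^\infty}$.
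\item[(iii)] Suppose that
\begin{equation}\label{blow}
\int_1^\infty\Bigl(\frac{s\phi(s)}{\psi(s)}+\frac{\ell(s)}{s^2}\Bigr)ds<\infty.
\end{equation}
For every $M>0$ there is $\Lambda>0$ such that $\bar T<\infty$ whenever $P_0\nin$ is even and
\begin{equation}\label{conc}
\int_0^yP_0\nin\,dz\ge\min\Bigl\{\Lambda y,\frac M{6\pi}\Bigr\}\qquad\text{for all }y\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

We say that \emph{Couette flow suppresses blow-up} if, for all data satisfying \eqref{D}, the solution of \eqref{sys} is global when $A$ is large enough. By Theorem \ref{main}, this holds exactly when all solutions of \eqref{1d} are global.

\begin{corollary}\label{iff}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] If $\psi(s)$ is nondecreasing for large $s$, Couette flow suppresses blow-up if and only if
\begin{equation}\label{sharp}
\int_1^\infty\frac{s\phi(s)+s^{-1}}{\psi(s)}\,ds=\infty.
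\end{equation}
\item[(b)] If $\phi,\psi$ have the form \eqref{PH} with $Q$ smooth, Couette flow suppresses blow-up if and only if
\[
\int_1^\infty\Bigl(1-\frac{sQ'(s)}{Q(s)}\Bigr)ds=\infty.
\]
\end{enumerate}
In either case, if the integral diverges, the bounds of Theorem \ref{main}(ii) hold with $A_0,K,C$ depending only on $\phi,\psi,M,\|\nin\|_{L^\infty}$ and $\|\vin\|_{H^1}$. If it converges, then for every $M>0$ there is a smooth datum of mass $M$ whose solution blows up in finite time for every $A$.
\end{corollary}

\begin{remark}
For $Q=(1+n)^\alpha$, the diffusion in \eqref{PH} is positive on $[0,\infty)$ exactly when $\alpha\le1$. In this whole range $s\phi/\psi\ge(1+s)^{-1}$, so \eqref{BN} gives
\[
\bar N\le(1+N_0)\,e^{M^2/(32\pi^2)}-1.
\]
Thus the main theorem of \cite{W} extends from $0<\alpha<1$ to all $\alpha\le1$. Both questions of \cite{WWZ} are also answered. There is no mass threshold for $\phi=1$, $\psi=n^2+n$, and suppression fails at every mass for $\phi=1$, $\psi=n(1+n)^\alpha$, $\alpha>1$. We take $H^3$ data as in \cite{W}; the statement in \cite{WWZ} allows $\nin\in L^1\cap L^\infty$ and $\vin\in H^1$.
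\end{remark}

\begin{remark}
The monotonicity in Corollary \ref{iff}(a) cannot simply be omitted; see Proposition \ref{osc}. For general oscillating $\psi$, Theorem \ref{main} still applies, but we have no explicit integral criterion. When $\bar T<\infty$ and the data depend on $x$, we prove that the supremum of the density diverges as $A\to\infty$. We do not prove blow-up of such solutions at a fixed $A$.
\end{remark}

The table lists some consequences. ``Blow-up'' means that at every mass some datum blows up in finite time for all $A$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Coefficients&Earlier result on $\T\times\R$&This paper\\
\midrule
$\phi=1$, $\psi=n$&every mass \cite{ZZZ}&every mass\\
$Q=(1+n)^\alpha$, $0<\alpha<1$&every mass \cite{W}&every mass\\
$Q=1+n$&$M<2\pi/\sqrt3$ \cite{WWZ}&every mass\\
$Q=\sqrt{1+n^2}$&--&blow-up\\
$\phi=1$, $\psi=(n^2+n)\log^\beta(e+n)$, $0<\beta\le1$&--&every mass\\
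$\phi=1$, $\psi=(n^2+n)\log^\beta(e+n)$, $\beta>1$&--&blow-up\\
\bottomrule
\end{tabular}
\end{center}

\noindent\textbf{Notation.}
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\Omega)$, also for functions of $y$ alone. We set $m=M/(2\pi)=\int_\R\bn\,dy$.
\item $\widehat f(k,\eta)$, with $k\in\mathbb Z$ and $\eta\in\R$, is the unitary Fourier transform on $\Omega$.
\item Constants may always depend on $\phi$ and $\psi$. Outside the appendix they are independent of $A$.
\end{itemize}

\noindent\textbf{Organization of the paper.}
Section \ref{ideas} sets up a truncated system and describes the method. Section \ref{prelim} contains density estimates that hold for every $A$. Section \ref{oned} treats \eqref{1d} and proves Theorem \ref{main}(i) and Theorem \ref{crit}. Section \ref{modes} compares \eqref{sys} with \eqref{1d}, and Section \ref{global} completes the proofs. Appendix \ref{app} contains the local theory.

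\section{Main ideas and truncation}\label{ideas}

\subsection{The truncated system}
For each $K>0$ we fix smooth functions $\phi_K,\psi_K$ on $\R$ that agree with $\phi,\psi$ on $[0,K]$, and a number $\nu=\nu(K)\in(0,1]$, such that
\[
\nu\le\phi_K\le\nu^{-1},\qquad\phi_K',\psi_K\in C_c^\infty(\R),\qquad\psi_K=0\text{ on }[K+1,\infty).
\]
We write $\Phi_K(s)=\int_0^s\phi_K$. The \emph{$K$-truncated system} is \eqref{sys} with $\phi_K,\psi_K$ in place of $\phi,\psi$.

\begin{lemma}\label{trunc}
If $\|\nin\|_{L^\infty}\le K$, the $K$-truncated system has a unique global solution in the class of Proposition \ref{local}. It is smooth for $t>0$, and $0\le n\le K+1$, $\|n(t)\|_{L^1}=M$.
\end{lemma}

The proof is in Appendix \ref{app}. By uniqueness, the truncated and the original solutions coincide as long as $n\le K$. It therefore suffices to show that the truncated density never exceeds $K$.

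\subsection{The one-dimensional problem}
The restrictions in \cite{W,WWZ} come from absorbing the chemotactic term in an $L^2$ estimate for $n_0$. We use a pointwise argument instead.

\noindent\textbf{Key observation 1: the mass of an interval obeys a maximum principle.}
The primitive of $\bn$ solves a quasilinear equation, for which $\int^\infty s\phi/\psi\,ds=\infty$ is the classical Bernstein--Nagumo condition. We bound its slope by Kruzhkov's doubling of variables, in the form of Andrews and Clutterbuck \cite{AC}. The primitive was also used in \cite{CF,CL}, and Burczak and Granero-Belinch\'on \cite{BG} propagated a modulus of continuity for it in a fractional Keller--Segel model. For blow-up we compare it with a subsolution, a method that goes back to J\"ager and Luckhaus \cite{JL}.

\noindent\textbf{Key observation 2: every global solution of \eqref{1d} spreads.}
The kernel $\frac12e^{-|y|}$ is bounded, while $\int_0^1\phi/\psi\,ds=\infty$. Hence a bump of positive height must dissipate free energy. For linear diffusion and sensitivity, Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} showed that diffusion eventually overcomes a bounded potential with decaying derivatives. For general coefficients we replace $\psi$ by $\psi+\varepsilon$ in the free energy, which makes it bounded below.

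\subsection{Passage to two dimensions}
\noindent\textbf{Key observation 3: the shear is needed only for a finite time.}
On a bounded time interval, the truncated density is within $O(A^{-1/3})$ of $\bn$ in $L^2_{t,x,y}$. We take the interval so long that $\bn$ has become small, and from then on diffusion dominates for any flow. The set where $n$ exceeds the level $(N+K)/2$ thus has small space--time measure. De Giorgi's iteration (see \cite{LSU}), in which the divergence-free drift cancels, then gives $n\le K$.

\section{Preliminary estimates}\label{prelim}

\subsection{Elliptic and velocity estimates}
The kernel of $(1-\Delta)^{-1}$ is positive and has an integrable gradient. Together with Parseval's identity this gives
\begin{equation}\label{ell}
c\ge0,\qquad\|\nabla c\|_{L^\infty}\le C\|n\|_{L^\infty},\qquad\|\nabla c\|_{H^1}\le C\min\{\|n\|,\|\nabla n\|\}.
\end{equation}
In one dimension $\bc=\frac12e^{-|\cdot|}*\bn$, so
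\begin{equation}\label{ell1}
0<\bc\le m/2,\qquad|\bc_y|\le m/2.
\end{equation}
Since $v\in L^2$ is divergence free, $v_{2,0}=0$ and $\partial_yv_{1,0}=\omega_0$. As $|k|\ge1$ on the non-zero modes,
\begin{equation}\label{BS}
\|f_{\neq}\|\le\|\partial_xf\|,\qquad\|v_{\neq}\|_{H^1}\le C\|\omega_{\neq}\|,\qquad\|v_{\neq}\|_{L^\infty}\le C\|v_{\neq}\|_{H^2}\le C\|\nabla\omega\|.
\end{equation}
We shall also use Ladyzhenskaya's inequality
\begin{equation}\label{Lad}
\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}.
\end{equation}

\subsection{Energy estimates for the density}
In the next two lemmas $n$ is a $K$-truncated density. The constants do not depend on $v$.

\begin{lemma}\label{energy}
There are $C,\delta_K>0$, depending only on $K$ and $M$, with the following properties.
\begin{enumerate}
\item[(a)] $\int_0^T\|\nabla n\|^2dt\le C(1+T)$ for all $T>0$.
\item[(b)] If $\|n(t_1)\|\le\delta_K$, then $\|n(t)\|$ is nonincreasing for $t\ge t_1$, and
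\[
\int_{t_1}^\infty\bigl(\|\nabla n\|^2+\|n\|_{L^4}^4\bigr)dt\le C\|n(t_1)\|^2,\qquad\|n(t)\|\le C(t-t_1)^{-1/4}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Testing the density equation with $2n$ gives
\[
\frac d{dt}\|n\|^2+2\nu\|\nabla n\|^2\le2\|\psi_K(n)\nabla c\|\,\|\nabla n\|.
\]
Since $\|\psi_K(n)\nabla c\|\le C\|n\|$ and $\|n\|^2\le(K+1)M$, part (a) follows.

For (b), we use $|\psi_K(n)|\le Cn$, $n\le K+1$ and \eqref{ell} to get
\[
\|\psi_K(n)\nabla c\|\le C\|n\|_{L^4}\|\nabla c\|_{L^4}\le C\|n\|^{1/2}\|\nabla n\|.
\]
Hence, for $\delta_K$ small,
\begin{equation}\label{mono}
\frac d{dt}\|n\|^2+\nu\|\nabla n\|^2\le0
\end{equation}
whenever $\|n\|\le2\delta_K$. By continuity, \eqref{mono} holds for all $t\ge t_1$.

The one-dimensional Gagliardo--Nirenberg inequality gives $\|n_0\|_{L^4}^4\le CM^2\|\partial_yn_0\|^2$. Also $\|n_{\neq}\|_{L^4}^4\le(K+1)^2\|\partial_xn\|^2$. With H\"older's inequality,
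\[
M^{-2}\|n\|^6\le\|n\|_{L^4}^4\le C\|\nabla n\|^2.
\]
Inserting this in \eqref{mono} and integrating proves (b).
\end{proof}

\subsection{A uniform $L^\infty$ criterion}
Let $\mu(k)$ be the measure of the set $\{n>k\}$ in $(0,\infty)\times\Omega$.

\begin{lemma}\label{DG}
Let $\|\nin\|_{L^\infty}\le N<K$. There is $\mu_*>0$, depending only on $N$ and $K$, such that $\mu\bigl(\frac{N+K}2\bigr)\le\mu_*$ implies $n\le K$ on $[0,\infty)\times\Omega$.
\end{lemma}
\begin{proof}
For $k\ge N$, test the density equation with $w=(n-k)_+$. The transport terms vanish, and $\psi_K(n)\nabla c$ is bounded by \eqref{ell}. Thus
\[
\frac d{dt}\|w\|^2+\nu\|\nabla w\|^2\le C\,|\{n(t)>k\}|.
\]
Since $w(0)=0$ and $w\le K+1$, we get $\sup_t\|w\|^2+\int_0^\infty\|w\|_{H^1}^2dt\le C\mu(k)$. By \eqref{Lad}, for $k'>k$,
\[
(k'-k)^4\mu(k')\le\int_0^\infty\|w\|_{L^4}^4dt\le C\mu(k)^2.
\]
Take $k_j=K-2^{-j-1}(K-N)$, so that $k_0=\frac{N+K}2$. Then $\mu(k_{j+1})\le C_116^j\mu(k_j)^2$ with $C_1=C_1(N,K)$. If $\mu(k_0)\le\mu_*:=(16C_1)^{-1}$, induction gives $\mu(k_j)\le16^{-j}\mu_*$. Hence $\mu(K)=0$.
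\end{proof}

\begin{corollary}\label{small}
There is $\delta_*=\delta_*(M)\in(0,\frac12]$ such that, if $\|\nin\|_{L^\infty}\le\delta_*$, the solution of \eqref{sys} is global and $n\le1$.
\end{corollary}
\begin{proof}
Truncate at $K=1$. Since $\|\nin\|^2\le M\delta_*$, Lemma \ref{energy}(b) applies with $t_1=0$ when $\delta_*$ is small, and gives $\mu(\frac34)\le CM\delta_*$. After decreasing $\delta_*$, we apply Lemma \ref{DG} with $N=\frac12$.
\end{proof}

\section{Estimates for the one-dimensional problem}\label{oned}

For $T<\bar T$ we have $\bn\in C([0,T];H^3(\R))\cap C^1([0,T];H^1(\R))$. In particular $\bn_t$ and $\bn_{yy}$ are continuous, and $\bn\to0$ as $|y|\to\infty$, uniformly on $[0,T]$.

\subsection{Spreading of global solutions}

\begin{lemma}\label{spread}
Let $\delta>0$ and $N\ge N_0$. There is $T_0=T_0(\delta,M,N)$ such that, if $\bar T>T_0$, then $\|\bn(t_0)\|_{L^\infty}\le\delta$ for some $t_0\in[0,T_0]$.
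\end{lemma}
\begin{proof}
By \eqref{H}, $\int_0^\delta\phi/\psi\,ds=\infty$. We can therefore choose $\delta'\in(0,\delta)$, and then $\varepsilon>0$, such that
\begin{equation}\label{choice}
\int_{\delta'}^\delta\frac{\phi(s)}{\psi(s)+\varepsilon}\,ds>\frac m2+1,\qquad\varepsilon m^3\le\delta'\psi_*,\qquad\text{where }\psi_*=\min_{[\delta',\delta]}\psi.
\end{equation}
Define $G$ by $G''=\phi/(\psi+\varepsilon)$ and $G(0)=G'(0)=0$. Set
\[
\mathcal F=\int_\R\Bigl(G(\bn)-\frac12\bn\bc\Bigr)dy,\qquad\xi=G'(\bn)-\bc,\qquad\mathcal D=\int_\R(\psi(\bn)+\varepsilon)\xi_y^2\,dy.
\]
The flux in \eqref{1d} equals $(\psi(\bn)+\varepsilon)\xi_y+\varepsilon\bc_y$. By \eqref{ell1}, $\int\bc_y^2\le\int\bn\bc\le m^2/2$. Hence
\[
\mathcal F'=\int_\R\xi\,\bn_t\,dy=-\mathcal D-\varepsilon\int_\R\bc_y\xi_y\,dy\le-\frac12\mathcal D+\frac{\varepsilon m^2}4.
\]
Moreover $\mathcal F\ge-m^2/4$, and $\mathcal F(0)\le mG'(N)$ because $G(s)\le sG'(s)$. Thus
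\[
\int_0^{T_0}\mathcal D\,dt\le2mG'(N)+\frac{m^2}2+\frac{\varepsilon m^2}2T_0=\varepsilon m^2T_0
\qquad\text{for }T_0:=\frac{4mG'(N)+m^2}{\varepsilon m^2}.
\]
So $\mathcal D(t_0)\le\varepsilon m^2$ for some $t_0\le T_0$.

Suppose that $\|\bn(t_0)\|_{L^\infty}>\delta$. Then there is an interval $I$ on which $\delta'\le\bn(t_0)\le\delta$, with the values $\delta$ and $\delta'$ at its endpoints. Its length is at most $m/\delta'$. By \eqref{ell1} and the Cauchy--Schwarz inequality,
\[
G'(\delta)-G'(\delta')\le\frac m2+\int_I|\xi_y|\,dy\le\frac m2+\Bigl(\frac m{\delta'}\cdot\frac{\varepsilon m^2}{\psi_*}\Bigr)^{1/2}\le\frac m2+1.
\]
This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\bar N<\infty$, then $\bar T=\infty$ by Proposition \ref{local}. Conversely, let $\bar T=\infty$. We apply Lemma \ref{spread} with $\delta=\delta_*$, and then Corollary \ref{small} from the time $t_0$. This gives
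\begin{equation}\label{late}
\bn(t,y)\le1\qquad\text{for }t\ge T_0(\delta_*,M,\|\nin\|_{L^\infty}).
\end{equation}
On bounded time intervals $\bn$ is bounded by continuity.
\end{proof}

\subsection{A two-point maximum principle}

\begin{lemma}\label{two}
Let $T<\bar T$. Let $\Theta(t,r)\ge0$ be smooth on $[0,T]\times[0,d]$, with $\Theta_r\ge0$ and
\[
\Theta_t\ge4\phi(\Theta_r)\Theta_{rr}+\psi(\Theta_r)\Theta.
\]
Put $W(t,y,z)=\int_z^y\bn(t,\zeta)\,d\zeta-\Theta(t,y-z)$ for $0\le y-z\le d$. If $W\le0$ for $t=0$ and for $y-z=d$, then $W\le0$ everywhere.
\end{lemma}
\begin{proof}
Let $L>\max\psi(\Theta_r)$. We have $W\le0$ for $y=z$, and the integral in $W$ tends to zero uniformly as $|y|\to\infty$. If $W$ is positive somewhere, $e^{-Lt}W$ thus attains a positive maximum at a point with $t>0$ and $0<y-z<d$. At this point
\[
W_t\ge LW,\qquad\bn(y)=\bn(z)=\Theta_r=:q,\qquad\bn_y(y)-\bn_y(z)\le4\Theta_{rr}.
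\]
The last inequality is the second derivative test along the line $s\mapsto(y+s,z-s)$. Next,
\[
\bc_y(z)-\bc_y(y)=\int_z^y(\bn-\bc)\,d\zeta\le\Theta+W.
\]
Integrating \eqref{1d} over $(z,y)$, we obtain
\[
W_t\le4\phi(q)\Theta_{rr}+\psi(q)(\Theta+W)-\Theta_t\le\psi(q)W<LW,
\]
a contradiction.
\end{proof}

We now construct stationary barriers. Suppose that $0<a<N$, $b>0$ and $\int_a^Ns\phi/\psi\,ds\ge b^2/8$. The relation
\begin{equation}\label{barrier}
\int_{\Theta'}^N\frac{s\phi(s)}{\psi(s)}\,ds=\frac{\Theta^2}8,\qquad\Theta(0)=0,
\end{equation}
is a smooth autonomous equation for $\Theta(r)$, with $a\le\Theta'\le N$ as long as $\Theta\le b$. Its solution reaches the value $b$ at some $d\le b/a$. Differentiation of \eqref{barrier} gives $4\phi(\Theta')\Theta''+\psi(\Theta')\Theta=0$ on $[0,d]$.

\begin{proof}[Proof of Theorem \ref{crit}(i) and (ii)]
(i) Since $m^2/8=M^2/(32\pi^2)$, we may use \eqref{barrier} with $a=N_0$ and $b=m$. Then $W\le0$ at $t=0$ because $\Theta(r)\ge N_0r$, and for $y-z=d$ because $\Theta(d)=m$. Lemma \ref{two} gives $\int_z^y\bn\le N(y-z)$ for $0\le y-z\le d$. Letting $z\to y$ yields $\bn\le N$, and hence $\bar T=\infty$.

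(ii) By assumption, the solution of $B'=B\psi(B)$, $B(0)=1+\|\nin\|_{L^\infty}$, is global. At a first point where $\bn(t,y)=B(t)$ we would have $\bn_y=0$ and $\bn_{yy}\le0$, so that
\[
B'\le\bn_t\le\psi(B)(B-\bc)<B'.
\]
Hence $\bn<B(t)$ and $\bar T=\infty$. By \eqref{late}, $\bar N\le B(T_0)$.
\end{proof}

\subsection{Finite-time blow-up}

\begin{proof}[Proof of Theorem \ref{crit}(iii)]
By uniqueness, $\bn$ and $\bc$ are even. For $y\ge0$, the function $U=\int_0^y\bn\,dz$ satisfies
\begin{equation}\label{Ueq}
U_t=\phi(U_y)U_{yy}-\psi(U_y)\bc_y,\qquad-\bc_y=U-\int_0^y\bc\,dz\ge U-\frac{my}2.
\end{equation}

\noindent\textbf{Step I. A family of profiles.}
By \eqref{blow},
\[
h(q)=\int_q^\infty\Bigl(\frac{4s\phi(s)}{\psi(s)}+\frac{\ell(s)}{s^2}\Bigr)ds,\qquad q\ge1,
\]
is a $C^1$ function with $h'<0$ and $h(\infty)=0$. Its inverse $H$ is $C^1$ and decreasing, and $H(0^+)=\infty$. Choose $a\in(0,m/6]$ so small that $2a^2<h(1)$ and $H(2a^2)\ge2m$. Put $R=\int_0^ad\sigma/H(\sigma^2)>0$.

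For $0<\gamma\le a^2$ and $0\le y\le R$, define $V=V(\gamma,y)\in[0,a]$ by
\begin{equation}\label{Vdef}
y=\int_0^V\frac{d\sigma}{H(\gamma+\sigma^2)}.
\end{equation}
This is possible since $H(\gamma+\sigma^2)\le H(\sigma^2)$. Write $q=V_y=H(\gamma+V^2)$. Then $2m\le q\le H(\gamma)$, and so $my/2\le V/4$. Differentiating $h(V_y)=\gamma+V^2$ in $y$ gives
\[
-\phi(q)V_{yy}=\frac{2q\phi(q)}{|h'(q)|}\,V\le\frac12\psi(q)V.
\]
For $0\le\sigma\le V$, the number $s=H(\gamma+\sigma^2)$ is at least $q$, so $s^2|h'(s)|\ge\ell(s)\ge q/\psi(q)$. Differentiating \eqref{Vdef} in $\gamma$ therefore gives
\[
-V_\gamma=q\int_0^V\frac{d\sigma}{s^2|h'(s)|}\le\psi(q)V.
\]
Consequently, for any $\gamma_0\in(0,a^2]$, the function $Z(t,y)=V(\gamma_0-\frac t4,y)$ satisfies
\begin{equation}\label{sub}
Z_t-\phi(Z_y)Z_{yy}\le\frac34\psi(Z_y)Z\le\psi(Z_y)\Bigl(Z-\frac{my}2\Bigr)\qquad\text{on }[0,4\gamma_0)\times[0,R].
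\end{equation}

\noindent\textbf{Step II. The boundary value at $y=R$.}
Let $w(y)=2a\sin\frac{\pi y}{2R}$ on $[0,2R]$. Fix $L_1$ larger than the maximum of $\phi(s)\|w''\|_{L^\infty}+\frac m2\psi(s)$ over $0\le s\le\pi a/R$. Set
\[
\gamma_0=\min\Bigl\{a^2,\frac a{4L_1}\Bigr\},\qquad\Lambda=\max\Bigl\{H(\gamma_0),\frac{\pi a}R\Bigr\}.
\]
Since $2a\le m/3=M/(6\pi)$, condition \eqref{conc} gives $U(0,\cdot)\ge w$ on $[0,2R]$ and $U(0,\cdot)\ge Z(0,\cdot)$ on $[0,R]$.

Let $T<\bar T$. A negative minimum of $U-w+L_1t$ on $[0,T]\times[0,2R]$ would be attained with $t>0$ and $0<y<2R$. There $U_y=w'$, $U_{yy}\ge w''$ and $U_t\le-L_1$. But \eqref{Ueq} and \eqref{ell1} give $U_t>-L_1$ at such a point. Hence
\[
U(t,R)\ge2a-L_1t\ge a\ge Z(t,R)\qquad\text{for }t<\min\{\bar T,4\gamma_0\}.
\]

\noindent\textbf{Step III. Comparison.}
Let $T<\min\{\bar T,4\gamma_0\}$, and let $L$ exceed the maximum of $\psi(Z_y)$ on $[0,T]\times[0,R]$. We have $U\ge Z$ on the parabolic boundary of this rectangle. At a negative minimum of $e^{-Lt}(U-Z)$ we would have $U_y=Z_y$ and $U_{yy}\ge Z_{yy}$. Then \eqref{Ueq} and \eqref{sub} would give
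\[
L(U-Z)\ge(U-Z)_t\ge\psi(Z_y)(U-Z),
\]
which is impossible as $U-Z<0$. Thus $U\ge Z$. Both vanish at $y=0$, so $\bn(t,0)\ge H(\gamma_0-\frac t4)$. The right side tends to infinity as $t\to4\gamma_0$, and therefore $\bar T\le4\gamma_0$.
\end{proof}

The next example shows that Corollary \ref{iff}(a) needs a restriction on the oscillation of $\psi$.

\begin{proposition}\label{osc}
There is a pair $(1,\psi)$ satisfying \eqref{H} for which the integral in \eqref{sharp} converges and all solutions of \eqref{1d} are global.
\end{proposition}
\begin{proof}
Choose a smooth $\psi\le s^3$ that equals $s^3$ outside the intervals $|s-j|<2^{-j}$, $j=2,3,\dots$, and whose minimum on the $j$th interval is $\psi(j)=1/j$. The integral in \eqref{sharp} then converges.

Suppose that $\bar T<\infty$, and put $\beta=m(e^{\bar T/j}-1)$. For a large integer $j\ge N_0$ we have
\[
\beta\le m,\qquad\frac{(2\beta)^2}8<\frac1{2j}\le\int_{2j}^\infty\frac{s\,ds}{\psi(s)}.
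\]
Lemma \ref{two} applies to $\Theta=jr+m(e^{t/j}-1)$ on $0\le r\le m/j$. It gives $\int_z^y\bn\le j(y-z)+\beta$ for $0\le y-z\le m/j$ and $t<\bar T$. Now take the barrier \eqref{barrier} with $a=2j$, $b=2\beta$ and $N$ large. Its length satisfies $d\le\beta/j\le m/j$, so $\Theta(d)=2\beta\ge jd+\beta$. A second use of Lemma \ref{two} gives $\bn\le N$ on $[0,\bar T)$, contradicting Proposition \ref{local}.
\end{proof}

\section{Density--vorticity estimates}\label{modes}

\subsection{Fourier multiplier estimates}
The next lemma is a hypoelliptic estimate of the type in \cite{Bou}. The arctangent multiplier is the one used in \cite{CWYZ,W}; see also \cite{DWZ}.

\begin{lemma}\label{mult}
Let $g=g_{\neq}\in C([0,T];H^1)$ solve $\partial_tg+Ay\partial_xg=\nabla\cdot R$ with $R\in L^2(0,T;H^1)$. Then
\[
A^{2/3}\int_0^T\|g\|^2dt\le\pi\sup_{[0,T]}\|g\|^2+\int_0^T\bigl(\|\nabla g\|^2+\pi\|R\|\,\|\nabla g\|\bigr)dt.
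\]
\end{lemma}
\begin{proof}
For $k\ne0$, let $\lambda=(A|k|)^{1/3}$ and $\mathcal M(k,\eta)=\operatorname{sgn}(k)\arctan(\eta/\lambda)$. Then $|\mathcal M|\le\pi/2$ and
\[
Ak\,\partial_\eta\mathcal M=\frac{\lambda^4}{\lambda^2+\eta^2}\ge\lambda^2-\eta^2\ge A^{2/3}-\eta^2.
\]
The time derivative of $\widehat g(t,k,\eta-Akt)$ is $\widehat{\nabla\cdot R}(t,k,\eta-Akt)$. We write $\langle\mathcal Mg,g\rangle$ in this shifted variable and differentiate, which is allowed since $g\in C([0,T];H^1)$. This gives
\[
\frac d{dt}\langle\mathcal Mg,g\rangle+\sum_{k\ne0}\int_\R Ak\,\partial_\eta\mathcal M\,|\widehat g|^2d\eta=-2\langle R,\mathcal M\nabla g\rangle.
\]
Integration in time proves the lemma.
\end{proof}

\subsection{Estimates for the vorticity and the non-zero modes}

\begin{proposition}\label{nonzero}
Let $(n,v)$ be a $K$-truncated solution. Suppose that $\int_0^T\|\nabla n\|^2dt\le D$, where $0<T\le\infty$. Then, for $t<T$,
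\[
\|\omega(t)\|\le C,\qquad\|\omega_0(t)\|_{L^\infty}\le\|\omega_0(0)\|_{L^\infty}+C,\qquad\int_0^T\bigl(\|n_{\neq}\|^2+\|\omega_{\neq}\|^2\bigr)ds\le CA^{-2/3}.
\]
The constant depends only on $K,M,D$ and $\|\vin\|_{H^1}$.
\end{proposition}
\begin{proof}
\textbf{Step I. The velocity.}
Testing \eqref{vort} with $2\omega$ gives
\[
\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\|n_{\neq}\|^2\le\|\nabla n\|^2.
\]
Hence
\begin{equation}\label{ens}
\sup_{t<T}\|\omega\|^2+\int_0^T\|\nabla\omega\|^2dt\le C.
\end{equation}
The horizontal mean velocity solves $\partial_tv_{1,0}-\partial_y^2v_{1,0}=-\partial_yP_0(v_{1,\neq}v_{2,\neq})$. By \eqref{BS},
\[
\frac d{dt}\|v_{1,0}\|^2\le\|v_{\neq}\|_{L^4}^4\le C\|\omega\|^2\|\nabla\omega\|^2.
\]
With \eqref{ens}, this bounds $v_{1,0}$ in $H^1(\R)$, and hence in $L^\infty$.

\noindent\textbf{Step II. The non-zero modes.}
The functions $n_{\neq}$ and $\omega_{\neq}$ solve the equation in Lemma \ref{mult} with, respectively,
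\begin{align*}
R_n&=P_{\neq}\bigl(\phi_K(n)\nabla n-\psi_K(n)\nabla c-v_{\neq}n\bigr)-v_{1,0}n_{\neq}e_1,\\
R_\omega&=\nabla\omega_{\neq}-P_{\neq}(v_{\neq}\omega)-(n_{\neq}+v_{1,0}\omega_{\neq})e_1.
\end{align*}
By \eqref{ell}, \eqref{BS} and Step I, $\|R_n\|+\|R_\omega\|\le C(\|\nabla n\|+\|\nabla\omega\|)$. Lemma \ref{mult}, applied on compact subintervals, gives the last assertion.

\noindent\textbf{Step III. The vorticity zero mode.}
We have $\partial_t\omega_0-\partial_y^2\omega_0=-\partial_yP_0(v_2\omega_{\neq})$. Since $v_2=v_{2,\neq}$,
\[
\|P_0(v_2\omega_{\neq})\|\le C\|v_2\|_{L^\infty_yL^2_x}\|\omega_{\neq}\|\le C\|v_{\neq}\|_{H^1}\|\omega_{\neq}\|\le C\|\omega_{\neq}\|^2.
\]
The derivative of the one-dimensional heat kernel at time $\tau$ has $L^2$ norm $C\tau^{-3/4}$. Duhamel's formula therefore gives
\[
\|\omega_0(t)\|_{L^\infty}\le\|\omega_0(0)\|_{L^\infty}+C\int_0^t(t-s)^{-3/4}\|\omega_{\neq}(s)\|^2ds.
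\]
We split the integral at $t-s=1$. Both parts are bounded by \eqref{ens}, as $\|\omega_{\neq}\|\le\|\nabla\omega\|$.
\end{proof}

\subsection{Convergence to the one-dimensional solution}

\begin{proposition}\label{conv}
Let $T<\bar T$. Suppose that $\|\nin\|_{L^\infty}\le K$ and that $\bn\le K$ on $[0,T]$. Then the $K$-truncated density satisfies
\[
\int_0^T\|n-\bn\|^2dt\le C\bigl(K,M,T,\|\vin\|_{H^1}\bigr)A^{-2/3}.
\]
\end{proposition}
\begin{proof}
On $[0,T]$, $\bn$ also solves the truncated equation. Hence $f=n_0-\bn$ satisfies $\partial_tf=\partial_yJ$ and $f(0)=0$, where
\[
J=\partial_yP_0\bigl(\Phi_K(n)-\Phi_K(\bn)\bigr)-P_0S,\qquad S=\psi_K(n)\partial_yc-\psi_K(\bn)\bc_y+v_2n.
\]
Put $F=\int_0^tJ\,ds$. Then $\partial_yF=f$, and
\[
\frac12\frac d{dt}\|F\|^2=-\langle\Phi_K(n)-\Phi_K(\bn),f\rangle-\langle S,F\rangle.
\]
Inserting $\Phi_K(n_0)$, we find
\[
\langle\Phi_K(n)-\Phi_K(\bn),f\rangle\ge\nu\|f\|^2-\nu^{-1}\|n_{\neq}\|\,\|f\|.
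\]
Next, $S=(\psi_K(n)-\psi_K(\bn))\bc_y+\psi_K(n)\partial_y(c-\bc)+v_{2,\neq}n$. Since $\|\nabla(c-\bc)\|\le\|n-\bn\|$, the bounds \eqref{ell1} and \eqref{BS} give $\|S\|\le C(\|f\|+\|n_{\neq}\|+\|\omega_{\neq}\|)$. By Young's inequality,
\[
\frac d{dt}\|F\|^2+\nu\|f\|^2\le C\|F\|^2+C\bigl(\|n_{\neq}\|^2+\|\omega_{\neq}\|^2\bigr).
\]
By Lemma \ref{energy}(a) and Proposition \ref{nonzero}, the last term has integral at most $CA^{-2/3}$ over $(0,T)$. Gronwall's inequality and $\|n-\bn\|^2=\|f\|^2+\|n_{\neq}\|^2$ finish the proof.
\end{proof}

\section{Proof of global existence and of the sharp criterion}\label{global}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $(n,v)$ be the $K$-truncated solution. Since $\bn\le N<K$, the pair $(\bn,0)$ is also a $K$-truncated solution. We fix a number $\varepsilon$, a time $T$ and the amplitude $A_0$, in this order.

\noindent\textbf{Step I. The choice of $\varepsilon$.}
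Let $k_0=\frac{N+K}2$, and let $\mu_*$ be as in Lemma \ref{DG}. By Lemma \ref{energy}(b) and Chebyshev's inequality, there is $\varepsilon\in(0,\delta_K]$ such that
\begin{equation}\label{tail}
\|n(t_1)\|\le\varepsilon\quad\Longrightarrow\quad\int_{t_1}^\infty|\{n(t)>k_0\}|\,dt\le\frac{\mu_*}2.
\end{equation}

\noindent\textbf{Step II. The choice of $T$.}
Apply Lemma \ref{spread} with $\delta=\varepsilon^2/(4M)$. Since $\|\bn\|^2\le M\|\bn\|_{L^\infty}$, we have $\|\bn(t_0)\|\le\varepsilon/2$ for some $t_0\le T_0$. By Lemma \ref{energy}(b), $\|\bn(t)\|\le\varepsilon/2$ for all $t\ge T_0$. Put $T=T_0+1$.

\noindent\textbf{Step III. The choice of $A_0$.}
By Proposition \ref{conv}, there is $A_0$ such that, for $A\ge A_0$,
\[
\int_0^T\|n-\bn\|^2dt\le\min\Bigl\{\frac{\varepsilon^2}4,\ \frac{(K-N)^2\mu_*}8\Bigr\}.
\]
The first bound gives a time $t_1\in[T_0,T]$ with $\|n(t_1)\|\le\varepsilon$. On the set $\{n>k_0\}$ we have $n-\bn>\frac{K-N}2$. The second bound therefore gives $\int_0^T|\{n(t)>k_0\}|\,dt\le\mu_*/2$.

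Together with \eqref{tail}, this shows that $\mu(k_0)\le\mu_*$. By Lemma \ref{DG}, $n\le K$ for all times. Hence $(n,v)$ is a global solution of \eqref{sys}.

Since $t_1\le T$, Lemma \ref{energy} also gives $\|n(t)\|\le C(1+t)^{-1/4}$ and $\int_0^\infty\|\nabla n\|^2dt\le C$. The remaining bounds follow from Proposition \ref{nonzero} on $(0,\infty)$. All constants depend only on the stated quantities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $\bar N<\infty$, the upper bound follows from (i) and (ii), as $K$ may be arbitrarily close to $\max\{\|\nin\|_{L^\infty},\bar N\}$. If $\bar N=\infty$, no upper bound is needed. The supremum is always at least $\|\nin\|_{L^\infty}$.

Now let $0<L<\bar N$. Choose $T<\bar T$ such that $\int_0^T\|(\bn-L)_+\|^2dt>0$. Take $K$ larger than $\|\nin\|_{L^\infty}$ and than the maximum of $\bn$ on $[0,T]$; in particular $K>L$. If the $K$-truncated density satisfied $n\le L$ on $[0,T]$, then $|n-\bn|\ge(\bn-L)_+$. For large $A$ this contradicts Proposition \ref{conv}. So the truncated density exceeds $L$. It agrees with the density of \eqref{sys} until it first reaches $K$, and thus the latter exceeds $L$ as well. We conclude by letting $L\to\bar N$.
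\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Under \eqref{PH} we have $s\phi/\psi=1-sQ'/Q$. If the integral in (a) or (b) diverges, then at least one of $\int_1^\infty s\phi/\psi\,ds$ and $\int_1^\infty ds/(s\psi)$ is infinite. Theorem \ref{crit}(i) or (ii) bounds $\bar N$ in terms of $M$ and $\|\nin\|_{L^\infty}$, and Theorem \ref{main}(ii) applies.

Suppose that the integral converges. We first verify \eqref{blow}. In case (a), let $\psi$ be nondecreasing on $[s_0,\infty)$, with $s_0\ge1$. For $r\ge s_0$,
\[
\frac r{\psi(r)}\le\frac{s_0}{\psi(s_0)}+\int_{s_0}^r\frac{d\sigma}{\psi(\sigma)}.
\]
Hence $\ell(s)\le C+\int_1^sd\sigma/\psi(\sigma)$, and Fubini's theorem gives
\[
\int_1^\infty\frac{\ell(s)}{s^2}\,ds\le C+\int_1^\infty\frac{d\sigma}{\sigma\psi(\sigma)}<\infty.
\]
In case (b), the function $\bigl(\log\frac Qs\bigr)'=-\frac1s\bigl(1-\frac{sQ'}Q\bigr)$ is integrable on $(1,\infty)$. So $Q(s)/s$ has a positive limit, and $s/\psi=1/Q$ is bounded on $[1,\infty)$. Thus $\ell$ is bounded, and \eqref{blow} holds again.

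Given $M$, take an even $0\le\rho\in C_c^\infty(\R)$ with $\rho(0)>0$ and $\int\rho=m$. For small $\varepsilon$, the density $\nin=\varepsilon^{-1}\rho(y/\varepsilon)$ satisfies \eqref{conc}. With $\vin=0$, the solution of \eqref{sys} is $(\bn,0)$ for every $A$. It blows up in finite time by Theorem \ref{crit}(iii).
\end{proof}

\appendix
\section{Local existence and continuation}\label{app}

Here constants may depend on $A$, $K$, the data and the finite time interval. As in \cite{W}, the substitution $f(t,x+Aty,y)$ turns $\partial_t+Ay\partial_x$ into $\partial_t$. On finite intervals it preserves the Sobolev spaces and uniform ellipticity, and it justifies the energy identities used in this paper. We use the standard product, composition and commutator estimates in $H^s$; see \cite[Chapter 13]{Tay}.

\begin{proof}[Proof of Lemma \ref{trunc}]
\textbf{1. Local existence.}
Start from $(n^0,v^0)=(\nin,\vin)$. With the given initial data, solve successively
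\begin{align*}
(\partial_t+Ay\partial_x)n^{j+1}-\nabla\cdot\bigl(\phi_K(n^j)\nabla n^{j+1}\bigr)&=-\nabla\cdot\bigl(\psi_K(n^j)\nabla c^j+v^jn^j\bigr),\\
(\partial_t+Ay\partial_x-\Delta)v^{j+1}+Av_2^{j+1}e_1+\nabla p^{j+1}&=n^je_2-v^j\cdot\nabla v^j,\qquad\nabla\cdot v^{j+1}=0.
\end{align*}
In the sheared variables the first equation is linear and uniformly parabolic with bounded coefficients. The second is a system of linear ordinary differential equations for the Fourier transform.

Let $Y_j=\|n^j\|_{H^3}^2+\|v^j\|_{H^3}^2$. The right sides are bounded in $H^2$ in terms of $Y_j$. For multi-indices $|\sigma|\le3$,
\[
\|[\partial^\sigma,\phi_K(n^j)]\nabla n^{j+1}\|\le C\|\nabla\phi_K(n^j)\|_{H^2}\|n^{j+1}\|_{H^3},\qquad\|[\partial^\sigma,Ay\partial_x]f\|\le C\|f\|_{H^3}.
\]
Hence, with an increasing function $\Gamma$,
\[
Y_{j+1}'+\nu\bigl(\|\nabla n^{j+1}\|_{H^3}^2+\|\nabla v^{j+1}\|_{H^3}^2\bigr)\le\Gamma(Y_j)(1+Y_{j+1}).
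\]
The iterates are thus bounded in $L^\infty H^3\cap L^2H^4$ on an interval whose length depends only on the $H^3$ norms of the data.

On $H^3$-bounded sets, the fluxes $\psi_K(n)\nabla c$, $vn$, $v\otimes v$ and $\phi_K(n)\nabla\tilde n$, with $\tilde n$ fixed, are Lipschitz functions of $(n,v)$ in the $L^2$ norm. The $L^2$ estimate for differences therefore gives contraction in $C([0,T];L^2)$ for small $T$, and also uniqueness. In the sheared variables the limit belongs to $L^2H^4\cap H^1H^2\subset C([0,T];H^3)$.

\noindent\textbf{2. Pointwise bounds and mass.}
We test with $\min\{n,0\}$ and use $|\psi_K(n)|\le C|n|$ and $\nabla c\in L^\infty$. Gronwall's inequality gives $n\ge0$. Testing with $(n-K-1)_+$, for which the chemotactic term vanishes, gives $n\le K+1$. Finally, test with $\chi(y/R)$, where $\chi\in C_c^\infty$ is even, nonincreasing on $[0,\infty)$ and equal to one near zero. The vertical flux is bounded in $L^2$, and $\|\partial_y[\chi(y/R)]\|=O(R^{-1/2})$. Letting $R\to\infty$ gives conservation of mass.

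\noindent\textbf{3. Finite-time estimates.}
Since $n$ is bounded, the $L^2$ estimates bound $n$, $v$ and $\omega$ in $L^\infty L^2\cap L^2H^1$. Testing \eqref{vort} with $-\Delta\omega$ and using \eqref{Lad} gives
\[
\frac d{dt}\|\nabla\omega\|^2+\|\Delta\omega\|^2\le C(1+\|\omega\|^2)\|\nabla\omega\|^2+C\|\nabla n\|^2.
\]
So $v$ is bounded in $L^2H^3$, and $\nabla v$ in $L^2L^\infty$.

The function $w=\Phi_K(n)$ solves
\[
\partial_tw+u\cdot\nabla w=\phi_K(n)(\Delta w-g),\qquad g=\psi_K'(n)\nabla n\cdot\nabla c+\psi_K(n)(c-n),
\]
and $\|g\|\le C\|w\|_{H^1}$. Testing with $-\Delta w$ gives
\[
\frac d{dt}\|\nabla w\|^2+\nu\|\Delta w\|^2\le C(1+\|\nabla v\|_{L^\infty})\|w\|_{H^1}^2.
\]
Thus $w$ is bounded in $L^\infty H^1\cap L^2H^2$. The inequality $\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\|w\|_{H^2}$ then bounds $\nabla w$ in $L^4L^4$. With $\|\nabla^2c\|_{L^4}\le C\|n\|_{H^1}$, it also gives $\|\nabla(\phi_K(n)g)\|\le C\|w\|_{H^2}$.

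Now apply $\Delta$ to the equation and test with $\Delta w$. We use
\begin{gather*}
\|[\Delta,u\cdot\nabla]w\|\le C(1+\|v\|_{H^3})\|w\|_{H^2},\\
\|\Delta w\,\nabla\phi_K(n)\|^2\le C\|\nabla w\|_{L^4}^2\|\Delta w\|\,\|\Delta w\|_{H^1},
\end{gather*}
and obtain
\[
\frac d{dt}\|\Delta w\|^2+\nu\|\nabla\Delta w\|^2\le C\bigl(1+\|v\|_{H^3}+\|\nabla w\|_{L^4}^4\bigr)\|w\|_{H^2}^2.
\]
Hence $w$ is bounded in $L^2H^3$, and $\nabla n$ in $L^2L^\infty$.

\noindent\textbf{4. Continuation.}
For integers $s\ge3$ and $|\sigma|\le s$, we have
\begin{gather*}
\|[\partial^\sigma,\phi_K(n)]\nabla n\|\le C\|\nabla n\|_{L^\infty}\|n\|_{H^s},\qquad\|\psi_K(n)\nabla c\|_{H^s}\le C\|n\|_{H^s},\\
\|[\partial^\sigma,v\cdot\nabla]f\|\le C\bigl(\|\nabla v\|_{L^\infty}\|f\|_{H^s}+\|\nabla f\|_{L^\infty}\|v\|_{H^s}\bigr).
\end{gather*}
So $Y=\|n\|_{H^s}^2+\|v\|_{H^s}^2$ satisfies
\[
Y'\le C\bigl(1+\|\nabla n\|_{L^\infty}^2+\|\nabla v\|_{L^\infty}\bigr)Y.
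\]
By part 3 the coefficient is integrable on finite intervals. Taking $s=3$ shows that the solution is global. Part 1 works equally in $H^s$, and an $H^s$ solution lies in $H^{s+1}$ at almost every time. Induction on $s$ therefore gives smoothness for $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $K>\|\nin\|_{L^\infty}$, the $K$-truncated solution solves \eqref{sys} until its density first reaches $K$. Conversely, a solution of \eqref{sys} with $0\le n\le K$ solves the truncated system. This gives existence, uniqueness, regularity and conservation of mass. If $T_{\max}<\infty$ and $n\le K-1$ on $[0,T_{\max})$, the $K$-truncated solution stays below $K$ for some time after $T_{\max}$. This contradicts maximality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} B. Andrews and J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, J. Differential Equations 246 (2009), 4268--4283.
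\bibitem{BH} J. Bedrossian and S. He, Suppression of blow-up in Patlak--Keller--Segel via shear flows, SIAM J. Math. Anal. 49 (2017), 4722--4766.
\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{BG} J. Burczak and R. Granero-Belinch\'on, Critical Keller--Segel meets Burgers on $\mathbb S^1$: large-time smooth solutions, arXiv:1504.00955.
\bibitem{CF} X. Cao and M. Fuest, Absence of critical mass phenomena in one-dimensional critical quasilinear Keller--Segel systems, arXiv:2606.18006.
\bibitem{CGYZ} J. A. Carrillo, D. G\'omez-Castro, Y. Yao and C. Zeng, Asymptotic simplification of aggregation-diffusion equations towards the heat kernel, arXiv:2105.13323.
\bibitem{CWYZ} Y. Chen, W. Wang, G. Yang and Y. Zhang, Global bounded solutions for a class of generalized Hillen--Painter models near Couette flow in $\R^2$, arXiv:2606.18592.
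\bibitem{CL} T. Cie\'slak and Ph. Lauren\c cot, Global existence vs.\ blowup for the one dimensional quasilinear Smoluchowski--Poisson system, arXiv:1002.1279; see also arXiv:0902.3378.
\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, Stability of Couette flow for 2D Boussinesq system with vertical dissipation, J. Funct. Anal. 281 (2021), 109255.
\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{KX} A. Kiselev and X. Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{PH} K. J. Painter and T. Hillen, Volume-filling and quorum-sensing in models for chemosensitive movement, Can. Appl. Math. Q. 10 (2002), 501--543.
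\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
\bibitem{W} L. Wang, Global solvability with arbitrary mass for a chemotaxis--fluid model with sensitivity growth between linear and quadratic, arXiv:2610.19453.
\bibitem{WWZ} L. Wang, W. Wang and Y. Zhang, Stability of a class of supercritical volume-filling chemotaxis-fluid model near Couette flow, arXiv:2410.02214.
\bibitem{WD} M. Winkler and K. C. Djie, Boundedness and finite-time collapse in a chemotaxis system with volume-filling effect, Nonlinear Anal. 72 (2010), 1044--1064.
\bibitem{ZZZ} L. Zeng, Z. Zhang and R. Zi, Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow, J. Funct. Anal. 280 (2021), 108967.
\end{thebibliography}
\end{document}
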